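\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\def\e{\varepsilon}
\def\bk{{\bf k}}
\def\Tr{{\rm Tr}\,}
\def\Im{{\rm Im}\,}
\def\sgn{{\rm sgn}}
\def\cN{{\cal N}}
\def\cG{{\cal G}}

\title{Exact dilute limit of the impurity resonance spectrum in graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The restructured spectrum of graphene with vacancies or strong on-site
defects is obtained exactly in the limit of small concentration $c$, with
scattering on all defect clusters included and with error bounds. It has
two distinct energy scales. On the scale $\gamma\sim\sqrt{c/\ln(1/c)}$
the quasiparticle branches are sharp and the density of states is found
in closed form. For vacancies it keeps its clean value down to a cusp at
$|\e|=\gamma$ and then grows as $|\e|^{-3}$. The impurity band has the
smaller width $\Gamma\sim\sqrt c/\ln(1/c)$ and a universal shape. The
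self-consistent T-matrix and coherent potential approximations miss the
density of states at $|\e|\sim\gamma$ by a factor that diverges as $c\to0$.
\end{abstract}
\maketitle

A vacancy or a strong on-site defect in graphene creates a resonance
close to the nodal points \cite{per}. At a finite concentration $c$ these
resonances overlap and the low-energy spectrum is rebuilt. Pogorelov
\cite{pog} described this process in the T-matrix approximation, placed
its threshold at $c_0\sim\e_{res}^2$, and proposed a phase diagram in
disorder and electron density. Skrypnyk and Loktev \cite{sl} corrected the
position of the resonance and, within the coherent potential approximation
(CPA), predicted a quasigap of width $\sqrt{c/\ln(1/c)}$. The usual tools
remain the T-matrix with its group expansion \cite{plk} and the
self-consistent T-matrix \cite{pgc,ogm,asl}, although these expansions
break down inside that very interval \cite{sl,haf}. Other studies of it
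have found a splitting of the nodal point \cite{zhu} and proposed a
semicircular impurity band \cite{hm}. Its extreme center has been treated
numerically \cite{haf,sdm} and by a sigma model valid at large
conductance \cite{ost}. To our knowledge, no controlled theory of the
interval as a whole exists. Here we give one, asymptotically exact as
$c\to0$, for the averaged Green function (GF), Eq.~(15), the number of
states, Eq.~(17), and the shape of the impurity band, Eq.~(20).

We take a honeycomb lattice of $N$ cells with periodic boundaries, unit
hopping, unit bond length and cell area $A=3\sqrt3/2$. The Lifshitz model
for spinless electrons is
\[
H=H_0+V\nu, \tag{1}
\]
where $H_0$ is the nearest-neighbor hopping. The on-site variables $\nu_x$
are independent, and equal 1 with probability $c_j$ on sublattice $j=1,2$
and 0 otherwise. There are $c=c_1+c_2$ defects per cell, and $\hat c$ is the
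operator equal to $c_j$ on sublattice $j$. We set $u=1/V\ge0$, with $u=0$
meaning that the defect sites are deleted. Negative $V$ follows from
$\e\to-\e$. Angular brackets denote the disorder average, and $C$ denotes
constants independent of $c$ and $V$. The limit $N\to\infty$ is taken
first, so all estimates use the kernels of the infinite lattice.

The clean energies are $\pm\e_\bk=\pm|f_\bk|$, with
$f_\bk=\sum_{\boldsymbol\delta}e^{i\bk\cdot\boldsymbol\delta}$. Their
density of states (DOS) on any site is even, and
\[
\rho_0(\e)=|\e|/W^2+O(\e^2),\qquad W^2=\sqrt3\,\pi . \tag{2}
\]
The zero-energy propagator $h=H_0^{-1}$ connects only opposite
sublattices. Take one bond along the first axis and
${\bf K}=(0,4\pi/3\sqrt3)$, and give each site a color $m_x\in\{0,1,2\}$ by
$e^{i{\bf K}\cdot x}=e^{2\pi im_x/3}$. Since
$f_{\pm{\bf K}+{\bf q}}\approx\frac{3i}2(q_x\pm iq_y)$, Fourier
transformation gives, for $x$ of type 1 and $y$ of type 2,
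\[
h_{xy}=\frac{\sqrt3}{\pi r}\cos\Big[\frac{2\pi}3(m_y-m_x)-\theta\Big]
+O(r^{-2}), \tag{3}
\]
where $(r,\theta)$ are the polar coordinates of $y-x$. The remainder bound
is the known one for the honeycomb dimer model \cite{kos}. Each color
forms a lattice of density $1/3A$, and on it the leading term exceeds $w$
in modulus inside two disks of diameter $\sqrt3/\pi w$. Hence
\[
\begin{gathered}
\sum_{y:\,r\le R}h_{xy}^2=\frac2{W^2}\ln R+O(1),\\
\#\{y:|h_{xy}|>w\}=\frac{1+O(\sqrt w)}{W^2w^2}.
\end{gathered}\tag{4}
\]
In the second line, the sites with $r<w^{-3/4}$ are a fraction
$O(\sqrt w)$ of the total, and for the others the remainder in Eq.~(3) is
$O(w^{3/2})$.

The results will be expressed through $L=\ln(1/c)$, $\ell=L/W^2$, the
resonance energy $\e_r=-u/\ell$, and
\[
\lambda(z)=u+\ell z=\ell(z-\e_r),\qquad \Sigma_j(z)=c_j/\lambda(z). \tag{5}
\]
We write $\hat\Sigma=\hat c/\lambda$. The two energy scales are
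\[
\gamma=W\sqrt{c/2L},\qquad \Gamma=W\sqrt c/L, \tag{6}
\]
so that $\Gamma\ll\gamma\ll\sqrt c$.

We first eliminate the short waves exactly. Let $P$ be the restriction to
the defect sites, so that $P^\dagger P=\nu$. Let $\Pi$ project on the clean
states with $\e_\bk\le\Lambda$, where the cutoff $\Lambda\le\sqrt c$ will be
chosen below. For $|z|\le\Lambda/2$ put
$F=(1-\Pi)(H_0-z)^{-1}$ and $Y=PFP^\dagger-\ell z$.
The GF $G=(z-H)^{-1}$ obeys $(z-H_0)G\Pi=\Pi+P^\dagger\Xi$ and
$PG\Pi=u\Xi$, where $\Xi$ collects the scattering amplitudes. Thus
$(1-\Pi)G\Pi=-FP^\dagger\Xi$, and $\cG=\Pi G\Pi$ satisfies
\[
(z-H_0)\cG=\Pi+\Pi P^\dagger\Xi,\qquad(\lambda+Y)\Xi=P\cG. \tag{7}
\]

For real $z=\e$ the same elimination counts the levels. Let $\cN(X)$ be the
number of negative eigenvalues of $X$. It is the sum of the corresponding
numbers for an invertible diagonal block and for its Schur complement
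\cite{hay}. Apply this rule to
$\left(\begin{smallmatrix}H_0-\e&P^\dagger\\P&-u\end{smallmatrix}\right)$.
Eliminating the block $-u$ gives $\cN(H-\e)$ plus the number of defects.
For $u=0$ the same follows on eliminating that block together with the
defect sites. Eliminating instead the short waves leaves
\[
B=\begin{pmatrix}\Pi(H_0-\e)&\Pi P^\dagger\\ P\Pi&-\lambda-Y\end{pmatrix}. \tag{8}
\]
The number of states per cell below $\e$, measured from clean half filling,
is therefore
\[
n(\e)\equiv\frac{\langle\cN(H-\e)\rangle}N-1
=\frac{\langle\cN(B)\rangle}N-c-n_\Lambda, \tag{9}
\]
where $n_\Lambda\approx\Lambda^2/W^2$ is the fraction of momenta with
$\e_\bk\le\Lambda$.

The matrix $Y$ is not small in norm, because of rare close defects. We
therefore control it up to corrections of small rank. Write $X\prec(a,b)$
if $X=X'+X''$ with $\|X'\|\le a$ and
$\langle{\rm rank}\,X''\rangle\le bN$. Counting the singular values above
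$a$ shows that
\[
\langle\Tr|X|^k\rangle\le\mu N\quad\Rightarrow\quad X\prec(a,\mu/a^k).
\]
In the Hermitian case, the min-max principle shows that adding such an $X$
changes $\langle\cN\rangle$ by no more than a shift $\pm a$ does, up to an
error $bN$.

Put $h_\Lambda=(1-\Pi)H_0^{-1}$ and $K=Ph_\Lambda P^\dagger$. The difference
$Q=F-h_\Lambda=zh_\Lambda F$ has diagonal elements
\[
z\int_{|\e|>\Lambda}\frac{\rho_0(\e)\,d\e}{\e^2-z^2}
=z\Big[\ell+\frac{\ln(c/\Lambda^2)}{W^2}+O(1)\Big].
\]
The off-diagonal part of $PQP^\dagger$ has
$\langle\Tr|\cdot|^2\rangle\le c^2\,\Tr|Q|^2\le Cc^2|z|^2N/\Lambda^2$.
So for every $a>0$,
\[
Y-K\prec\Big(a+C|z|\ln\frac{ec}{\Lambda^2},\
\frac{Cc^2|z|^2}{a^2\Lambda^2}\Big). \tag{10}
\]

Now define $\kappa=\max(|z|,c/|\lambda|)$ and $s=\kappa/\sqrt c$. Assume
that $0<|\lambda|\le1$ and that $s$ is below a small absolute constant. The
condition $s\ll1$ means $|z|\ll\sqrt c$ and $|z-\e_r|\gg\Gamma$. We choose
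\[
\Lambda=s^{3/4}\sqrt c,\qquad r_0=s^{3/4}/\sqrt c,\qquad\eta=s^{1/12}, \tag{11}
\]
and note that $\kappa^2=cs^2$ and $|\lambda|\ge\sqrt c/s$. Equation (10) with
$a=\eta|\lambda|$ gives $Y-K\prec(C\eta|\lambda|,Cs^{1/3}\kappa^2)$.

Split $h_\Lambda=h^<+h^>$, where $h^<$ equals $h$ for $r\le r_0$ and vanishes
beyond. Below, $\|\cdot\|_k$ is the $\ell^k$ norm of one row of a kernel. By
Eq.~(2), $|h-h_\Lambda|\le C\Lambda$ elementwise and
$\|h_\Lambda\|_2^2=(2/W^2)\ln(1/\Lambda)+O(1)$. With Eqs.~(3), (4) and
$\Lambda r_0=s^{3/2}$, this gives $\|h^>\|_\infty\le C/r_0$ and
\[
\|h^>\|_2^2=\|h_\Lambda\|_2^2-\|h^<\|_2^2+O(\Lambda r_0)\le C\ln(1/s).
\]
Next, $\Tr h_\Lambda^4\le CN/\Lambda^2$, while Young's convolution inequality
gives $\Tr(h^<)^4\le CN\|h^<\|_{4/3}^4\le CNr_0^2$. Hence
$\Tr(h^>)^4\le CN/\Lambda^2$. A closed path of four steps visits two sites of
each sublattice, and on sublattice $j$ we have
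$\langle\nu_x\nu_{x'}\rangle=c_j^2+c_j(1-c_j)\delta_{xx'}$. Therefore
\[
\begin{aligned}
\frac{\langle\Tr(Ph^>P^\dagger)^4\rangle}N
&\le C\Big[\frac{c^4}{\Lambda^2}+c^3\|h^>\|_2^4+c^2\|h^>\|_4^4\Big]\\
&\le Cc^3s^{-3/2}\ln(1/s),
\end{aligned}\tag{12}
\]
where we used $\|h^>\|_4^4\le\|h^>\|_\infty^2\|h^>\|_2^2$. Dividing by
$(\eta|\lambda|)^4$, we get
$Ph^>P^\dagger\prec(\eta|\lambda|,C\kappa^2s^{1/6}\ln(1/s))$.

To treat $h^<$, join defects that lie within $r_0$ of each other into
clusters. Clusters of three or more contain $O(c^3r_0^4)=O(s\kappa^2)$
defects per cell, so their entries can be dropped at that cost in rank. What
remains is a matrix $K_2$ made of isolated pairs, with eigenvalues
$\pm h_{xy}$. Altogether,
\[
Y-K_2\prec(C\eta|\lambda|,\,C\eta\kappa^2). \tag{13}
\]
Let $p_x=1$ on the defects that are not single, and $p_x=0$ elsewhere.
These defects have density $O(c^2r_0^2)$, and $\Pi_{xx}\le C\Lambda^2$.
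Hence $\langle\Tr\Pi p\Pi\rangle\le Cc^2s^3N$. By independence,
$\langle\Tr[\Pi(\nu-\hat c)\Pi]^2\rangle\le Cc\Lambda^4N=Cc^3s^3N$. Thus
\[
\begin{gathered}
\Pi p\Pi\prec(\eta^2c,\,C\eta\kappa^2),\\
\Pi(\nu-\hat c)\Pi\prec(\eta c,\,C\eta\kappa^2).
\end{gathered}\tag{14}
\]
Note that $\hat c$ commutes with $\Pi$, which is a function of $H_0^2$.

These estimates determine the quasiparticle spectrum. Fix $b>0$ and $\zeta$
with $\Im\zeta>0$, and let $z=\gamma\zeta$ and $|\e_r|\le b\gamma$. In this
paragraph $C$ may depend on $b$ and $\zeta$. Here $\kappa\sim\gamma$,
$s\sim L^{-1/2}$ and $\Im\lambda\sim|\lambda|$. By Eq.~(13), $\lambda+Y$
differs by mean rank $O(\eta\gamma^2N)$ from a matrix $D$ with
$\|D-\lambda-K_2\|\le C\eta|\lambda|$. Since $K_2$ is Hermitian,
$D^{-1}=1/\lambda+Z_1+Z_2$, where $\|Z_1\|\le C\eta/|\lambda|$, and $Z_2$ has
norm at most $C/|\lambda|$ and acts only on paired defects. Equation (14)
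gives $P\Pi\prec(C\sqrt c,C\eta\gamma^2)$ and
$Pp\Pi\prec(\eta\sqrt c,C\eta\gamma^2)$, and then
\[
\Pi P^\dagger D^{-1}P\Pi-\hat\Sigma\Pi\prec(C\eta\gamma,\,C\eta\gamma^2).
\]
Insert this in Eq.~(7) and put $\bar G=(z-H_0-\hat\Sigma)^{-1}$. Both $\cG$
and $\bar G$ have norm at most $1/\Im z$, so
$\cG-\bar G\Pi\prec(C\eta/\gamma,C\eta\gamma^2)$, and the part of small rank
has norm at most $C/\gamma$. On the $O(\gamma^2N)$ momenta with
$\e_\bk\le b\gamma$, the mean trace norm of this difference is thus
$O(\eta\gamma N)$. The averaged GF is diagonal in $\bk$, and we obtain
\[
\frac1N\sum_{\e_\bk\le b\gamma}
\big\|\langle G_\bk(z)\rangle-\bar G_\bk(z)\big\|\le C\gamma L^{-1/24}. \tag{15}
\]
The same sum for $\bar G_\bk$ alone is of order $\gamma$.

Convergence of GFs at every $\zeta$ implies weak convergence of the spectral
functions. On average over these momenta, all but a vanishing part of the
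spectral weight therefore lies within $o(\gamma)$ of the roots of
$(\e-\Sigma_1)(\e-\Sigma_2)=\e_\bk^2$. For $c_1=c_2$ the dispersion law and
its two nodal energies are
\[
\e-\frac{\gamma^2}{\e-\e_r}=\pm\e_\bk,\qquad
\e_\pm=\frac{\e_r\pm\sqrt{\e_r^2+4\gamma^2}}2 . \tag{16}
\]
This proves the splitting found for vacancies in Ref.~\cite{zhu}, with
$\e_\pm=\pm\gamma$ and half the clean velocity at each node. An extra node was
also predicted for weakly bound impurities \cite{sl2}. The shift $\e_+$
crosses over from $cV/2$ to $\gamma$ at $c\sim\e_r^2L$, in agreement with the
estimate of Ref.~\cite{sl}. The attraction of the bands to the resonance,
the negative dispersion and the unperturbed modes of Ref.~\cite{pog} do not
occur. The inner branches lie within the CPA quasigap, yet their width is
$o(\gamma)$, so they meet the Ioffe-Regel-Mott criterion.

The DOS contains more than these branches. Return to real $\e$ and any $V$,
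under the assumptions made before Eq.~(11). We decouple the clustered
defects from the long waves in $B$ by means of
\[
\pm\begin{pmatrix}0&X\\X^\dagger&0\end{pmatrix}\le
\begin{pmatrix}XX^\dagger/a&0\\0&a\end{pmatrix},
\]
with $X=\Pi pP^\dagger$ and $a=\eta|\lambda|$. By Eq.~(14),
$XX^\dagger/a\prec(\eta\kappa,C\eta\kappa^2)$. We then replace $Y$ by $K_2$
using Eq.~(13), and eliminate the single defects. Up to
$O(\eta\kappa^2N)$, this brackets $\langle\cN(B)\rangle$ between two values of
\[
\langle\cN(-\lambda'-K_2)\rangle+
\Big\langle\cN\Big(\Pi\Big[H_0-\e'+\frac{\nu-p}{\lambda'}\Big]\Pi\Big)\Big\rangle,
\]
with $\e'=\e\pm C\eta\kappa$ and $\lambda'=\lambda\pm C\eta|\lambda|$.

The first term equals $N[c\,\Theta(\lambda)-\sgn(\lambda)n_2]$, where $\Theta$
is the step function and $n_2$ is the density of isolated pairs with
$|h_{xy}|>|\lambda'|$. Any two sites satisfying this inequality are within
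$C/|\lambda|\ll r_0$. The chance of a third defect nearby is
$O(cr_0^2)=O(s^{3/2})$. So Eq.~(4) gives
$n_2=\Sigma_1\Sigma_2[1+O(\eta+|\lambda|^{1/2})]/W^2$.

In the second term, Eq.~(14) lets us replace $(\nu-p)/\lambda'$ by
$\hat\Sigma$, at the cost of a further shift $O(\eta\kappa)$ and an error
$O(\eta\kappa^2N)$. The matrix then splits into $2\times2$ blocks in $\bk$. A
block has one negative eigenvalue unless
$\e_\bk^2<(\e-\Sigma_1)(\e-\Sigma_2)$, in which case both eigenvalues have the
sign of $\Sigma_1-\e$. All such momenta lie below the cutoff, since
$\kappa\ll\Lambda$. Their number follows from Eq.~(2), and the shifts change
it by $O(\eta\kappa^2N)$. Equation (9) becomes
\[
\begin{aligned}
n(\e)={}&\frac{\sgn(\e-\Sigma_1)}{W^2}\big[(\e-\Sigma_1)(\e-\Sigma_2)\big]_+\\
&-\sgn(\lambda)\frac{\Sigma_1\Sigma_2}{W^2}-c\,\Theta(-\lambda)\\
&+O\big((s^{1/12}+|\lambda|^{1/2})\kappa^2\big),
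\end{aligned}\tag{17}
\]
where $[x]_+=\max(x,0)$. The first line counts the quasiparticle branches.
The term $\Sigma_1\Sigma_2$ counts the split levels of close pairs on opposite
sublattices (for a single such pair see Ref.~\cite{sal}). It is of the same
order, although these levels do not show in Eq.~(15).

For vacancies with $c_1=c_2$, the DOS per cell $\rho=dn/d\e$ takes the form
\[
\rho(\e)=\frac2{W^2}\times
\begin{cases}|\e|,&\gamma\le|\e|\ll\sqrt c,\\
2\gamma^4/|\e|^3-|\e|,&\Gamma\ll|\e|\le\gamma .\end{cases}\tag{18}
\]
This is meant after integration over intervals of length comparable to
$|\e|$. Above $\gamma$ the pair levels exactly make up for the states lost by
the outer branches. At $|\e|=\gamma$ there is a cusp-shaped minimum. The pairs
and the inner branches each supply half of the $|\e|^{-3}$ term. For
$c_1>c_2$, put $\gamma_j^2=c_j/\ell$. The window $\gamma_2<|\e|<\gamma_1$ then
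holds only pair levels, with $\rho=2\gamma_1^2\gamma_2^2/W^2|\e|^3$. At $c_2=0$
this reduces to the gap of one-sublattice doping \cite{asl}, a lattice
analogue of the level shift in the ``crushed ice'' problem \cite{rt}.

It remains to resolve the step $c\,\Theta(-\lambda)$, which is the impurity
band. Let $c\to0$ with $\alpha=c_1/c$ fixed and $\e_r^2/c\to0$. This is the
overcritical regime $c\gg c_0$, and it always includes vacancies. Place a
Poisson set of points $X_i$ of unit density in a square of side $R$.
Independently give each point the type 1 or 2, with probabilities $\alpha$
and $1-\alpha$, and a uniformly random color $m_i$. For $i$ of type 1 and $j$
of type 2 define
\[
M_{ij}=M_{ji}=\sqrt{\frac2\pi}\,
\frac{\cos[\frac{2\pi}3(m_j-m_i)-\theta_{ij}]}{|X_j-X_i|}, \tag{19}
\]
where $\theta_{ij}$ is the polar angle of $X_j-X_i$. All other entries vanish.
Related matrices on the defect sites were used in Refs.~\cite{hm,otb}. Let
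$\Phi_R(y)=\langle\cN(M-y)\rangle/R^2$. We show that $\Phi_R$ converges as
$R\to\infty$ to a probability distribution function $\Phi$, which depends only
on $\alpha$, and that at its continuity points
\[
\Phi^{(c)}(y)\equiv1+\frac{n(\e_r+y\Gamma)}c\ \longrightarrow\ \Phi(y). \tag{20}
\]

Fix a small $\delta$, and now take $\Lambda=\delta^2\sqrt c$ and
$R=\delta^{-5}$. At $\e=\e_r+y\Gamma$ we have $\lambda=y\sqrt c/W$ and
$\e/\sqrt c\to0$. Deleting the long waves from $B$ changes $\cN$ by
$O(\delta^4cN)$. Equation (10) gives $Y-K\prec(2\delta\sqrt c,o(c))$. The
spectrum of $K$ is symmetric, so to this accuracy $\Phi^{(c)}$ is the
distribution function of $WK/\sqrt c$.

Let $\tilde h=\chi(H_0/\Lambda)H_0^{-1}$, where $\chi$ is smooth and even,
$0\le\chi\le1$, $\chi=0$ on $[-1,1]$ and $\chi=1$ outside $[-2,2]$. Two
integrations by parts in $\bk$ give $|\tilde h|\le C/\Lambda r^2$. Together with
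$|\tilde h-h|\le C\Lambda$, this yields $|\tilde h|\le C/[r(1+\Lambda r)]$. Tile
the lattice with squares of side $R\sqrt{A/c}$, and let the subscript $\Box$
keep only the entries within squares. Then
\[
\begin{aligned}
K-(PhP^\dagger)_\Box={}&P(h_\Lambda-\tilde h)P^\dagger
+(P(\tilde h-h)P^\dagger)_\Box\\
&+\big[P\tilde hP^\dagger-(P\tilde hP^\dagger)_\Box\big].
\end{aligned}
\]
The first two terms involve functions of $H_0$ bounded by $1/|\e|$ and
supported in $|\e|\le2\Lambda$. For Hermitian $X$ we have
$\Tr|PXP^\dagger|\le\Tr P|X|P^\dagger$, so their mean trace norms are at most
$Cc\Lambda N$. For the last term, a displacement of length $r$ leaves the
square for a fraction at most $Cr\sqrt c/R$ of the starting sites. Its
$\langle\Tr|\cdot|^2\rangle$ is thus at most
\[
Cc^2N\frac{\sqrt c}R\int_0^\infty\frac{dr}{(1+\Lambda r)^2}=Cc^2\delta^3N.
\]
Each of the three terms is therefore $\prec(\delta\sqrt c,C\delta c)$.

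As $c\to0$ at fixed $R$, the rescaled defects in one square converge to the
marked Poisson set. By Eq.~(3), their matrix $WPhP^\dagger/\sqrt c$ converges
in law to $M$. The eigenvalue counts are bounded by the number of defects,
which has bounded variance, so we may pass to the limit in their means.
There are $cN/R^2$ squares. Every limit point $\phi$ of $\Phi^{(c)}(y)$
consequently obeys
\[
\Phi_R(y-C\delta)-C\delta\le\phi\le\Phi_R(y+C\delta)+C\delta . \tag{21}
\]
Using this for two values $R<R'$ shows that $\Phi_R$ and $\Phi_{R'}$ are within
$CR^{-1/5}$ in the L\'evy metric. That metric is complete, so $\Phi$ exists,
and Eq.~(20) follows from Eq.~(21).

The tails of the band come from Eq.~(17), in which now $s=W/|y|$. For
$y\to+\infty$,
\[
1-\Phi(y),\ \Phi(-y)=\frac{2\alpha(1-\alpha)}{y^2}+O(y^{-2-1/12}). \tag{22}
\]
Whenever $0<\alpha<1$, the band thus has a width of exact order $\Gamma$. This
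scale appears as an estimate in Ref.~\cite{pog}, and was used to collapse
numerical data in Ref.~\cite{haf}. The power-law tails exclude the
semicircle of Ref.~\cite{hm}.

We can now test the standard approximations, taking vacancies with
$c_1=c_2$. The CPA and the self-consistent T-matrix both read
$\Sigma=-c/[2g(z-\Sigma)]$, where the clean locator is $g(z)\approx-\ell z$ for
$|z|\sim\gamma$. Hence $\Sigma(z-\Sigma)=\gamma^2$, and for $|\e|<2\gamma$
\[
\rho_{\rm sc}(\e)\approx\frac c{2\pi\gamma^2}\sqrt{4\gamma^2-\e^2}. \tag{23}
\]
At $|\e|\sim\gamma$ this exceeds Eq.~(18) by a factor of order $L$, and it
overestimates the band width by a factor of order $\sqrt L$. The simulations
of Ref.~\cite{haf} indeed show a deeper minimum than the self-consistent
theory. Intuitively, the logarithm in $g$ is accumulated at distances below
the defect spacing. A typical defect sees a clean lattice there, whereas
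self-consistency replaces rare close neighbors by a uniform medium. The
plain T-matrix, $\Sigma=-c/[2g(z)]$, agrees with Eq.~(15), but its DOS is
$(2/W^2)(\gamma^2/|\e|+|\e-\gamma^2/\e|)$ to leading order. This is right above
$\gamma$ and wrong below it.

The diagram in concentration and electron density $n$ follows for $c_1=c_2$
and $|\e_r|\lesssim\gamma$. By Eq.~(17), the Fermi level crosses the two nodes
at
\[
n_-\approx-c+\e_-^2/W^2,\qquad n_+\approx-\e_+^2/W^2 . \tag{24}
\]
The carriers are holes for $n<n_-$ and electrons for $n>n_+$. Just inside
these lines, over density ranges of order $c/L$, the Fermi level lies on the
inner branches and the carriers have the opposite sign. For any fixed ratio
$n/c$ in $(-1,0)$, Eq.~(20) pins the Fermi level within $O(\Gamma)$ of $\e_r$.

These results are asymptotic, with corrections that vanish as powers of
$1/L$. The exponents in our error bounds are not optimized and do not
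guarantee accuracy at a given experimental concentration. We have not
determined the band shape for $c\lesssim c_0$, or the behavior of $\Phi$ at
$y\to0$, where the singularities and zero modes of Refs.~\cite{haf,sdm,ost}
belong. Nor do spectral averages decide whether the states are ultimately
localized, so Eq.~(24) does not locate mobility edges.

In conclusion, the dilute Lifshitz model of graphene has an exactly solvable
restructured spectrum. It consists of sharp branches with two nodal
energies, a comparable number of pair levels, and a parametrically narrower
impurity band of universal shape. Equations (15), (17) and (20) describe
these three parts in the energy range where the usual expansions are
uncontrolled.

\begin{thebibliography}{20}
\bibitem{per} V.M. Pereira, F. Guinea, J.M.B. Lopes dos Santos, N.M.R. Peres,
and A.H. Castro Neto, Phys. Rev. Lett. \textbf{96}, 036801 (2006).
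\bibitem{pog} Yu.G. Pogorelov, cond-mat/0603327.
\bibitem{sl} Yu.V. Skrypnyk and V.M. Loktev, Phys. Rev. B \textbf{73},
241402(R) (2006).
\bibitem{plk} Yu.G. Pogorelov, V.M. Loktev, and D. Kochan, arXiv:2005.12643.
\bibitem{pgc} N.M.R. Peres, F. Guinea, and A.H. Castro Neto, Phys. Rev. B
\textbf{73}, 125411 (2006).
\bibitem{ogm} P.M. Ostrovsky, I.V. Gornyi, and A.D. Mirlin, Phys. Rev. B
\textbf{74}, 235443 (2006).
\bibitem{asl} D.A. Abanin, A.V. Shytov, and L.S. Levitov, Phys. Rev. Lett.
\textbf{105}, 086802 (2010).
\bibitem{haf} V. H\"afner \emph{et al.}, Phys. Rev. Lett. \textbf{113}, 186802
(2014).
\bibitem{zhu} W. Zhu \emph{et al.}, Phys. Rev. B \textbf{85}, 073407 (2012);
arXiv:1109.4272.
\bibitem{hm} B.-L. Huang and C.-Y. Mou, arXiv:0905.0251.
\bibitem{sdm} S. Sanyal, K. Damle, and O.I. Motrunich, Phys. Rev. Lett.
\textbf{117}, 116806 (2016).
\bibitem{ost} P.M. Ostrovsky \emph{et al.}, Phys. Rev. Lett. \textbf{113},
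186803 (2014).
\bibitem{kos} R. Kenyon, A. Okounkov, and S. Sheffield, Ann. Math.
\textbf{163}, 1019 (2006).
\bibitem{hay} E.V. Haynsworth, Linear Algebra Appl. \textbf{1}, 73 (1968).
\bibitem{sl2} Yu.V. Skrypnyk and V.M. Loktev, arXiv:1105.4907.
\bibitem{sal} A.V. Shytov, D.A. Abanin, and L.S. Levitov, Phys. Rev. Lett.
\textbf{103}, 016806 (2009).
\bibitem{rt} M. Kac, Rocky Mountain J. Math. \textbf{4}, 511 (1974); J. Rauch
and M. Taylor, J. Funct. Anal. \textbf{18}, 27 (1975).
\bibitem{otb} P.M. Ostrovsky, M. Titov, S. Bera, I.V. Gornyi, and A.D. Mirlin,
Phys. Rev. Lett. \textbf{105}, 266803 (2010).
\end{thebibliography}
\end{document}
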